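\documentclass[12pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\cp}{\mathrm{copy}}
\newcommand{\ii}{\imath}
\newcommand{\qed}{\hfill$\blacksquare$}
\allowdisplaybreaks

\title{Capacity of Split-State Non-Malleable Codes\\ and Secret Sharing under Multiple Tampering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity of one-many non-malleable codes, where a codeword stored in $s$ separate states is tampered with $t$ times, is determined for all $s$ and $t$. It equals $1/(t+1)$ for two states and $1-2/s+1/(st)$ for three or more states. The least share size of non-malleable threshold secret sharing under $t$ tampering attempts is also determined. With threshold $s$, it is $\max\{1,\lfloor t/s\rfloor+1/(s-(t\bmod s))\}$ times the length of the secret. The converse bounds hold up to an additive constant, and random codes meet them up to a logarithmic term. The codes are not computationally efficient.
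\end{abstract}

\section{Introduction}

This paper determines how long a non-malleable code must be when an adversary can tamper with the same codeword several times. A non-malleable code~\cite{DPW} guarantees that a modified codeword decodes either to the original message or to a value unrelated to it. In the split-state model, the codeword consists of $s$ states of equal length, and an arbitrary function is applied to each state separately. Cheraghchi and Guruswami~\cite{CG} showed that the capacity against one tampering attempt is $1-1/s$. Chattopadhyay, Goyal, and Li~\cite{CGL} introduced {\em one-many} non-malleable codes, where $t$ modified copies of a codeword are decoded and the guarantee applies to the $t$ results jointly.

Our first result is that the capacity of one-many codes is
\begin{equation}
C(s,t)=
\begin{cases}
\dfrac1{t+1}&\text{if } s=2\\[2mm]
1-\dfrac2s+\dfrac1{st}&\text{if } s\geq3.
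\end{cases}
\label{eq:capacity}
\end{equation}
To our knowledge, the capacity was not known for any $t\geq2$. In~\cite{CGL}, explicit two-state codes of vanishing rate are constructed, and security is shown to be impossible when $t$ is as large as the block length. The two cases of (\ref{eq:capacity}) have the following origin. By overwriting all states but one, the adversary can use the decoder to read part of the remaining state. With two states, every attempt can read as many bits as the message contains. With three or more states, parity checks can limit the amount that is read, and the best choice lets the $t$ attempts together read as many bits as one state contains.

Our second result concerns non-malleable threshold secret sharing, which was introduced in~\cite{GK} and extended to multiple tampering in~\cite{BS}. We obtain the least share size for every threshold and every $t$. In particular, the shares can be asymptotically as short as the secret if and only if $t$ is less than the threshold.

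Several earlier results are close to ours. Explicit two-state codes of rate close to $1/3$ are given for $t=1$ in~\cite{AKOOS}. Li~\cite{Li} constructs $t$-non-malleable two-source {\em extractors}, and notes that their output length is at most about $2n/(t+1)$ for $n$-bit sources. This agrees with the first case of (\ref{eq:capacity}). However, it does not bound general codes, whose states may be dependent and whose decoder may reject. In the other direction, the reduction from extractors to codes multiplies the error by the number of messages, and the rate obtained from it in~\cite{CG2} is $1/5$ for $t=1$. Continuous tampering, which is adaptive and stops at the first rejection~\cite{FMNV}, is a different model. A capacity result for secret sharing under continuous joint tampering is given in~\cite{BFV}.

We use the following earlier ideas. Reading a state through the decoder appears in the impossibility results of~\cite{FMNV}\cite{CGL}. Sparse random codes, and the separate treatment of frequent tampered values, come from~\cite{CG}. Our encoder samples a word conditioned on the value of a function, as in~\cite{CG} and, for channel coding, in~\cite{Mur}, and it is analyzed by balanced coloring~\cite{AC}. A similar union bound shows that sparse random graphs fool simultaneous messages~\cite{GP}. The converse uses information densities~\cite{Han} and random binning~\cite{Cover}.

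Section~\ref{sec:problem} defines the problems and states the formulas. Section~\ref{sec:lemmas} presents the lemmas. The code is constructed in Section~\ref{sec:code} and the secret sharing scheme in Section~\ref{sec:sharing}. Section~\ref{sec:proof} contains the proofs, except for two standard ones in the Appendix.

\section{Description of Problems and Formulas for Capacity and Share Size}
\label{sec:problem}

Logarithms have base $2$, $[s]\equiv\{1,\ldots,s\}$, and $x^+\equiv\max\{x,0\}$. The distribution of $A$ is $\mu_A$, and $\SD$ denotes statistical distance. Let $s\geq2$, $t\geq1$, and $0<\e<1$. The state alphabet is $\X\equiv\mathrm{GF}(2)^n$ and the message set is $\M\equiv\{0,1\}^k$. For $z\in\X^s$ and $S\subset[s]$, let $z_S\equiv(z_j)_{j\in S}$. We put
\begin{equation}
\gamma\equiv\left\lceil\log\frac{22ts^2}{\e}\right\rceil,\quad
p\equiv2^{-\gamma},\quad
h\equiv4\gamma+\lceil\log(sn)\rceil,\quad
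\Delta\equiv2sh,
\label{eq:param}
\end{equation}
so that $\Delta=O(s\log(stn/\e))$.

\subsection{Capacity of Non-Malleable Codes}

A {\em tampering function} is a map $f(z)\equiv(f_1(z_1),\ldots,f_s(z_s))$, where the maps $f_j:\X\to\X$ are arbitrary. Let $\cp(D,m)$ be the tuple obtained from $D$ by replacing every symbol $\same$ with $m$.

\begin{df}[\cite{CGL}]
An {\em $(s,t,n,k,\e)$-code} consists of a stochastic encoder $\Phi:\M\to\X^s$ and a decoder $\psi:\X^s\to\M\cup\{\bot\}$ with two properties. First, $\psi(\Phi(m))=m$ always. Second, for all tampering functions $f^1,\ldots,f^t$ there is a random variable $D$ on $(\M\cup\{\bot,\same\})^t$ such that
\[
\SD\bigl((\psi(f^1(Z)),\ldots,\psi(f^t(Z))),\ \cp(D,m)\bigr)\leq\e
\]
for every $m\in\M$, where $Z\equiv\Phi(m)$. The {\em capacity} $C(s,t)$ is the supremum of the numbers $R$ such that, for every $\e$ and all large $n$, there is such a code with $k/(sn)\geq R$.
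\end{df}

Let $\kappa\equiv2/(t+1)$ for $s=2$, and $\kappa\equiv s-2+1/t$ for $s\geq3$.

\begin{thm}
\label{thm:code}
\begin{itemize}
\item[(i)] There is an absolute constant $c_0$ such that every $(s,t,n,k,\e)$-code with $\e\leq1/7$ satisfies $k\leq\kappa n+c_0$.
\item[(ii)] If $t\Delta\leq n$, then there is an $(s,t,n,k,\e)$-code with $k\geq\kappa n-2\Delta-1$.
\end{itemize}
Consequently $C(s,t)=\kappa/s$, which is (\ref{eq:capacity}).
\end{thm}

For example, the capacities for three states and $t=1,2,3$ are $2/3$, $1/2$, and $4/9$.

\begin{rem}
Both parts allow $t$ to grow with $n$. For fixed $s$ and $t$, part (ii) shows that every rate below capacity is achievable with exponentially small error.
\end{rem}

\subsection{Share Size of Non-Malleable Secret Sharing}

\begin{df}[cf.~\cite{GK}\cite{BS}]
An {\em $(s,t,n,k,\e)$-scheme} for $N\geq s$ parties is a stochastic map $\Phi:\M\to\X^N$, together with a decoder $\psi_T$ for every set $T$ of $s$ parties, such that
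\begin{itemize}
\item the shares in $T$ and the decoder $\psi_T$ form an $(s,t,n,k,\e)$-code for every such $T$;
\item $\SD(\Phi(m)_S,\Phi(m')_S)\leq\e$ for all $m,m'$ and every set $S$ of $s-1$ parties.
\end{itemize}
A larger set of parties reconstructs the secret from its first $s$ members.
\end{df}

Let
\[
\alpha\equiv\lfloor t/s\rfloor,\qquad d\equiv s-(t\bmod s),\qquad \beta\equiv\max\{1,\ \alpha+1/d\}.
\]

\begin{thm}
\label{thm:sharing}
\begin{itemize}
\item[(i)] There is an absolute constant $c_1$ such that every $(s,t,n,k,\e)$-scheme with $\e\leq1/7$ satisfies $n\geq\beta(k-c_1s)$.
\item[(ii)] If $n\geq\beta k+t\Delta$ and $s\leq N\leq2^n$, then there is an $(s,t,n,k,\e)$-scheme for $N$ parties.
\end{itemize}
\end{thm}

For threshold three and $t=1,\ldots,5$, the least ratios $n/k$ are therefore asymptotically $1$, $1$, $4/3$, $3/2$, and $2$.

\begin{rem}
In these definitions the tampering functions are chosen in advance, and the same parties reconstruct in all $t$ attempts. The converse bounds apply also to stronger adversaries, but we do not claim the direct parts for them. The direct parts are existence results, as is the capacity theorem of~\cite{CG}. Efficient codes attaining these bounds are not obtained here.
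\end{rem}

\section{Detection, Coloring, and Reading Lemmas}
\label{sec:lemmas}

\subsection{Lemmas for Direct Part}

A {\em line in direction $j$} is a subset of $\X^s$ obtained by fixing all states other than the $j$-th. Let $0\leq\ell\leq n$ be an integer, where $\ell=n$ if $s=2$, and let
\[
\Omega\equiv\{z\in\X^s:\ \text{the first $n-\ell$ bits of $z_1+\cdots+z_s$ are zero}\}.
\]
Then $|\Omega|=2^{(s-1)n+\ell}$, and every line contains $2^\ell$ words of $\Omega$.

We call $y\in\X$ {\em heavy} for $f_j$ if $|f_j^{-1}(y)|>2^{n-h}$. There are fewer than $2^h$ heavy values. An index $j$ is {\em light} for $(f,z)$ if $f_j(z_j)$ is not heavy for $f_j$. For $\V\subset\Omega$, let
\[
\B(f)\equiv\{z\in\V:\ f(z)\in\V\setminus\{z\}\text{ and at least two indices are light for }(f,z)\}.
\]
The first lemma says that a sparse random set detects any modification that keeps two states unpredictable. It is proved in Section~\ref{sec:proof-detect}.

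\begin{lem}
\label{lem:detect}
Let $\V$ contain each word of $\Omega$ independently with probability $p$. With probability at least $1-2^{-3sn}$, every tampering function $f$ satisfies $|\B(f)|\leq10s^2p^2|\Omega|$.
\end{lem}

The second lemma is a form of the balanced coloring lemma of~\cite{AC}. Its proof is in the Appendix.

\begin{lem}
\label{lem:color}
Let $\W$ be a nonempty finite family of functions on a finite set $\V$, each taking at most $\Gamma$ values. If $p\leq1/2$ and
\[
2^{-k}|\V|\geq3p^{-2}(\Gamma+\log|\W|+k+1),
\]
then there is a surjective map $H:\V\to\M$ such that $\SD(W(Z_m),W(Z))\leq4p$ for all $W\in\W$ and $m\in\M$. Here $Z_m$ is uniform on $H^{-1}(m)$ and $Z$ is uniform on $\V$.
\end{lem}

\subsection{Lemmas for Converse Part}

For finite random variables, define the random variables $\ii(A|B)\equiv-\log\mu_{A|B}(A|B)$ and $\ii(A)\equiv-\log\mu_A(A)$. They are nonnegative and obey the chain rule $\ii(AB|C)=\ii(A|C)+\ii(B|AC)$. The following standard bounds are proved in the Appendix.

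\begin{lem}
\label{lem:density}
Let $\tau>0$.
\begin{itemize}
\item[(a)] If $A$ takes at most $L$ values for each value of $B$, then $\ii(A|B)\leq\log L+\tau$ except with probability $2^{-\tau}$.
\item[(b)] $\ii(A|BC)\leq\ii(A|C)+\tau$ except with probability $2^{-\tau}$.
\item[(c)] If $\SD(\mu_{AB},\mu_A\times\mu_B)\leq\delta$, then $\ii(A)\leq\ii(A|B)+\tau$ except with probability $\delta+2^{-\tau}$.
\end{itemize}
\end{lem}

For an $(s,t,n,k,\e)$-code, let $M$ be uniform on $\M$ and $X\equiv\Phi(M)$. Let $L_j$ be the largest number of distinct values, including $\bot$, that $\psi$ takes on a line in direction $j$. Put
\[
Q_j\equiv\max\{1,L_j-2\},\qquad q_j\equiv\log Q_j.
\]
Then $0\leq q_j\leq n$ and $\log L_j\leq q_j+2$. One attempt can read $q_j$ bits of state $j$. The next lemma, proved in Section~\ref{sec:proof-read}, describes what the code must pay to withstand $t_j$ such attempts on each state $j$.

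\begin{lem}
\label{lem:read}
Let $J\subset[s]$, let $t_j\geq0$ be integers with $\sum_{j\in J}t_j\leq t$, and let $\tau>0$. Except with probability $2\e+2^{1-\tau}$, there is a set $S\subset J$, which may depend on $X$, such that
\[
k+\sum_{j\in J\setminus S}t_jq_j\leq\ii(X|X_S)+|J|+2\tau.
\]
\end{lem}

\section{Construction of Non-Malleable Code}
\label{sec:code}

We fix a set $\V\subset\Omega$ and a surjective map $H:\V\to\M$. The encoder draws $\Phi(m)$ uniformly from $H^{-1}(m)$. The decoder is
\[
\psi(z)\equiv
\begin{cases}
H(z)&\text{if } z\in\V\\
\bot&\text{if } z\notin\V.
\end{cases}
\]
Let
\[
\rho\equiv(s-1)n+\ell-k,\qquad
\lambda\equiv\min\{k,\ell\},\qquad
\Lambda\equiv\max\sum_{j=1}^s\min\{n,t_j\lambda\},
\]
where the maximum is over integers $t_j\geq0$ with $\sum_jt_j\leq t$. Roughly, $\rho$ is the number of random bits used by the encoder, and $\Lambda$ is the number of bits that the adversary can read. The following theorem is proved in Section~\ref{sec:proof-direct}, where Theorem~\ref{thm:code}(ii) is also derived from it.

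\begin{thm}
\label{thm:direct}
If
\begin{equation}
\rho\geq\Lambda+t\Delta\qquad\text{and}\qquad\rho\geq n+\Delta,
\label{eq:cond}
\end{equation}
then there are $\V$ and $H$ for which $(\Phi,\psi)$ is an $(s,t,n,k,\e)$-code.
\end{thm}

\section{Construction of Secret Sharing Scheme}
\label{sec:sharing}

We identify $\X$ with $\mathrm{GF}(2^n)$ and assign distinct field elements to the $N$ parties. We fix a set $\V$ of polynomials of degree less than $s$ and a surjective map $H:\V\to\M$. To share $m$, the dealer draws a polynomial uniformly from $H^{-1}(m)$ and gives each party its value at that party's element. To reconstruct, $s$ parties interpolate a polynomial $z$ and output $H(z)$ if $z\in\V$ and $\bot$ otherwise.

For every set of $s$ parties, evaluation is a bijection from the polynomials onto $\X^s$. These parties therefore hold a code of Section~\ref{sec:code} with $\ell=n$. In Section~\ref{sec:proof-sharing} we show that one pair $(\V,H)$ serves all these sets, which gives Theorem~\ref{thm:sharing}(ii).

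\section{Proofs of Theorems}
\label{sec:proof}

\subsection{Proof of Lemma~\ref{lem:detect}}
\label{sec:proof-detect}

We bound the number of undetected words in every small grid and then average over a random grid. Put $r\equiv h-2\gamma$, $g\equiv2^r$, and $\sigma\equiv6g^2p^2$. Then $gp^2\geq sn$ and $g2^{-h}=p^2$, and $\sigma$ is an integer with $\sigma\geq6sgn$.

Let $a<b$ be two indices. If $s\geq3$, let $c$ be the smallest other index. Take $z\in\Omega$ and a linear map $A:\mathrm{GF}(2)^r\to\X$. For each {\em cell} $(u,v)\in\mathrm{GF}(2)^r\times\mathrm{GF}(2)^r$, let $w(u,v)$ be obtained from $z$ by adding $Au$ to state $a$, adding $Av$ to state $b$, and, if $s\geq3$, adding $Au+Av$ to state $c$. Then $w(u,v)\in\Omega$.

All the words $w(u,v)$ and $f(w(u,v))$ are determined by the {\em configuration} consisting of $a$, $b$, $z$, $A$, and the $s$ maps $u\mapsto f_j(z_j+Au)$. The number of configurations is at most
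\[
s^2\,2^{sn}\,2^{rn}\,2^{sgn}\leq2^{3sgn}.
\]
Call a configuration {\em bad} if there are $\sigma$ cells whose $2\sigma$ words $w(u,v)$ and $f(w(u,v))$ are distinct and all belong to $\V$. A fixed configuration is bad with probability at most
\[
\binom{g^2}{\sigma}p^{2\sigma}\leq\left(\frac{eg^2p^2}{\sigma}\right)^{\sigma}\leq2^{-\sigma}\leq2^{-6sgn}.
\]
Hence no configuration is bad, except with probability $2^{-3sgn}\leq2^{-3sn}$. Fix such a set $\V$.

Let $f$ be arbitrary, and let $\B_{ab}$ be the set of words in $\B(f)$ for which $a$ and $b$ are light. Call the row $u$ {\em dirty} if $f_a(z_a+Au)$ is not heavy and equals $f_a(z_a+Au')$ for some $u'\neq u$. Define dirty columns $v$ in the same way with $b$.

Consider the cells with $w(u,v)\in\B_{ab}$ whose row and column are not dirty. On these cells the map $(u,v)\mapsto f(w(u,v))$ is injective, and hence so is $w$. Each pair $\{w(u,v),f(w(u,v))\}$ consists of two distinct words of $\V$ and meets at most two other such pairs. From $3\sigma$ such cells we could greedily select $\sigma$ disjoint pairs, which would make the configuration bad. Thus there are fewer than $3\sigma$ such cells.

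Now choose $z$ and $A$ uniformly and independently. Each $w(u,v)$ is uniform on $\Omega$. For $u\neq u'$, the pair $(z_a+Au,z_a+Au')$ is uniform on $\X^2$. A given row is therefore dirty with probability at most $g2^{-h}=p^2$, and the same holds for a column. Taking the expectation of the fraction of cells in $\B_{ab}$, we obtain
\[
\frac{|\B_{ab}|}{|\Omega|}\leq\frac{3\sigma}{g^2}+2p^2=20p^2.
\]
Summing over the at most $s^2/2$ pairs $a<b$ proves the lemma.\qed

\subsection{Proof of Theorem~\ref{thm:direct} and Theorem~\ref{thm:code}(ii)}
\label{sec:proof-direct}

From (\ref{eq:cond}) we have $p|\Omega|\geq p2^{\Delta}\geq8$. By the Chernoff bound, the random set of Lemma~\ref{lem:detect} has fewer than $p|\Omega|/2$ elements with probability at most $1/e$. We can therefore fix $\V$ such that
\begin{equation}
|\V|\geq p|\Omega|/2\qquad\text{and}\qquad|\B(f)|\leq20s^2p|\V|\ \text{ for every }f.
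\label{eq:V}
\end{equation}

We next define a family of functions that does not depend on $H$. Let $F\equiv(f^1,\ldots,f^t)$ and $\B_F\equiv\bigcup_i\B(f^i)$. Let $\cS_i$ be the set of $y\in\V$ such that $y_j$ is heavy for $f^i_j$ for at least $s-1$ indices $j$. Then $|\cS_i|\leq s2^{(s-1)h+\ell}$. For an arbitrary map $\varphi:\bigcup_i\cS_i\to\M$, define $W_{F,\varphi}\equiv(W_1,\ldots,W_t)$ on $\V$ by
\[
W_i(z)\equiv
\begin{cases}
\same&\text{if } f^i(z)=z\\
\varphi(f^i(z))&\text{if } f^i(z)\in\cS_i\setminus\{z\}\\
\bot&\text{otherwise}.
\end{cases}
\]

To count the values of $W_{F,\varphi}$, define the {\em profile} of $z$ as follows. For each $i$, it records whether $f^i(z)=z$. For each $i$ and $j$, it records $f^i_j(z_j)$ if this value is heavy, and the mark ``light'' otherwise. There are at most $2^{t(sh+1)}$ profiles.

Fix a profile. Then $W_i$ is constant unless $f^i(z)\neq z$ and exactly one index $j$ is light. In that case $f^i(z)$ stays on one line, so $W_i$ is a function of $z_j$ with at most $2^\lambda+1\leq2^{\lambda+1}$ values. If $t_j$ of the $t$ attempts are of this kind with light index $j$, then $W_{F,\varphi}$ takes at most
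\[
\prod_{j=1}^s\min\{2^n,2^{t_j(\lambda+1)}\}\leq2^{\Lambda+t}
\]
values on the profile. In total it takes at most $\Gamma\equiv2^{\Lambda+t(sh+2)}$ values.

Let $\W$ consist of all functions $W_{F,\varphi}$ and the indicator functions of all sets $\B_F$. There are $2^{tsn2^n}$ choices of $F$, and $k\leq sn$. Hence
\begin{align}
\log|\W|+k+1+(sn+1)
&\leq tsn2^n+ts^2n2^{(s-1)h+n}+2sn+3\notag\\
&\leq4ts^2n2^{(s-1)h+n}\leq2^{n+sh},
\label{eq:family}
\end{align}
where the last inequality uses $2^h\geq sn2^{4\gamma}$. The spare term $sn+1$ is used in Section~\ref{sec:proof-sharing}.

Since $2^{-k}|\V|\geq2^{\rho-\gamma-1}$, Lemma~\ref{lem:color} applies if
\begin{equation}
\rho\geq\max\{\log\Gamma,\ n+sh\}+3\gamma+4.
\label{eq:need}
\end{equation}
This follows from (\ref{eq:cond}), because $\Delta=2sh$ and $sh\geq3\gamma+6$. Let $H$ be the map given by the lemma.

Fix $F$, and let $W\equiv W_{F,\varphi}$, where $\varphi$ is the restriction of $H$. This function belongs to $\W$ because every $\varphi$ was included. If $z\notin\B_F$ and $f^i(z)\in\V\setminus\{z\}$, then $f^i(z)\in\cS_i$. Therefore
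\[
(\psi(f^1(z)),\ldots,\psi(f^t(z)))=\cp(W(z),m)\qquad\text{for all } z\in H^{-1}(m)\setminus\B_F.
\]
Let $D\equiv W(Z)$ with $Z$ uniform on $\V$. By (\ref{eq:V}) and Lemma~\ref{lem:color},
\[
P(\Phi(m)\in\B_F)\leq20ts^2p+4p,\qquad \SD(W(\Phi(m)),D)\leq4p.
\]
The error is thus at most $20ts^2p+8p\leq22ts^2p\leq\e$, which proves Theorem~\ref{thm:direct}.

For Theorem~\ref{thm:code}(ii) with $s=2$, take $\ell=n$ and $k=\lfloor2n/(t+1)\rfloor-\Delta$. Then $\Lambda\leq tk$, and $\rho=2n-k$ is at least both $tk+t\Delta$ and $n+\Delta$. With $s\geq3$, take
\[
\ell=\lfloor n/t\rfloor-\Delta,\qquad k=(s-2)n+\ell-\Delta.
\]
Then $\rho=n+\Delta$ and $\Lambda\leq t\ell\leq n-t\Delta$. In both cases $k$ and $\ell$ are nonnegative because $t\Delta\leq n$, and (\ref{eq:cond}) holds.\qed

\subsection{Proof of Theorem~\ref{thm:sharing}(ii)}
\label{sec:proof-sharing}

Let $\ell=n$, so that $\rho=sn-k$ and $\lambda=k$. We first check (\ref{eq:cond}). Since $n\geq k+\Delta$, we have
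\begin{equation}
\rho\geq(s-1)n+\Delta\geq n+\Delta.
\label{eq:rho-private}
\end{equation}
The function $x\mapsto(\beta-x)^+$ is convex and nonincreasing. Over integers $t_j\geq0$ with $\sum_jt_j\leq t$, the sum $\sum_j(\beta-t_j)^+$ is therefore minimized when $d$ of the $t_j$ equal $\alpha$ and the others equal $\alpha+1$. So this sum is always at least $d(\beta-\alpha)\geq1$. In particular, one of its terms is positive, and hence
\[
\sum_j(n-t_jk)^+\geq t\Delta+k\sum_j(\beta-t_j)^+\geq t\Delta+k.
\]
The minimum of the left hand side is $sn-\Lambda$. Thus $\rho\geq\Lambda+t\Delta$.

Let $\V$ contain each polynomial independently with probability $p$. There are at most $N^s\leq2^{sn}$ sets of $s$ parties, and $2^{sn}2^{-3sn}+1/e<1$. Hence we can fix $\V$ so that (\ref{eq:V}) holds in the coordinates of each of these sets.

Let $\W$ be the union, over all these sets, of the families in Section~\ref{sec:proof-direct}. Add to it the maps that evaluate a polynomial at the elements of $s-1$ parties. This increases the bound on $\log|\W|$ by at most $sn+1$, which (\ref{eq:family}) allows. The new maps take at most $2^{(s-1)n}$ values, so (\ref{eq:need}) remains valid by (\ref{eq:rho-private}). Lemma~\ref{lem:color} then gives one map $H$ for which every set of $s$ parties holds an $(s,t,n,k,\e)$-code. It also shows that the views of any $s-1$ parties under two secrets are within distance $8p\leq\e$.\qed

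\subsection{Proof of Lemma~\ref{lem:read}}
\label{sec:proof-read}

Take any maps $G_j:\X\to[Q_j]^{t_j}$ for $j\in J$, and let $W\equiv(G_j(X_j))_{j\in J}$. We first show that
\begin{equation}
\SD(\mu_{W|M=m},\mu_{W|M=m'})\leq2\e\qquad\text{for all } m,m'.
\label{eq:hide}
\end{equation}
Indices with $Q_j=1$ can be ignored. For each other $j$, choose a line in direction $j$ on which $\psi$ takes $Q_j+2$ values. On it, choose $Q_j$ points whose decoded values are distinct and differ from $m$ and $m'$.

Assign one attempt to each of the $t_j$ components of $G_j$. This attempt overwrites the other states with those of the line, and moves state $j$ to the point indexed by that component of $G_j(X_j)$. Unused attempts are ignored. The decoded values are in one-to-one correspondence with $W$, and none of them is $m$ or $m'$. Any set of such tuples has the same probability under $\cp(D,m)$ as under $\cp(D,m')$. This proves (\ref{eq:hide}).

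It follows that $\SD(\mu_{WM},\mu_W\times\mu_M)\leq2\e$. Both $W$ and $M$ are functions of $X$. By Lemma~\ref{lem:density}(c), except with probability $2\e+2^{-\tau}$,
\begin{equation}
\ii(W)\leq\ii(W|M)+\tau\leq\ii(X|M)+\tau=\ii(X)-k+\tau.
\label{eq:Wupper}
\end{equation}

Now choose the maps $G_j$ uniformly, independently of each other and of $X$. The distribution $\mu_W$ and the density $\ii(W)$ are computed for the chosen maps. For a fixed word $x$, we group the words $x'$ by the set $S=\{j\in J:x'_j=x_j\}$ and obtain
\[
E_G\left[\mu_W\bigl((G_j(x_j))_{j\in J}\bigr)\right]
\leq\sum_{S\subset J}\mu_{X_S}(x_S)\,2^{-\sum_{j\in J\setminus S}t_jq_j}.
\]
By the Markov inequality, except with probability $2^{-\tau}$,
\[
\ii(W)\geq\min_{S\subset J}\Bigl[\ii(X_S)+\sum_{j\in J\setminus S}t_jq_j\Bigr]-|J|-\tau.
\]
Combining this with (\ref{eq:Wupper}) and $\ii(X)-\ii(X_S)=\ii(X|X_S)$ gives the asserted inequality. That inequality does not involve the maps $G_j$, so the lemma follows.\qed

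\subsection{Proof of Theorem~\ref{thm:code}(i)}

Let $\tau$ be a large absolute constant. We may assume that $k\geq\tau$. Number the states so that $L_1\geq L_2\geq\cdots$, and put $k'\equiv k-(s-2)n$.

We first show that a single state is almost independent of the message. If $L_j=1$, then $\psi$ ignores state $j$, and we replace $X_j$ by a constant without changing any decoded value. If $L_j\geq2$, take a line in direction $j$ with two distinct decoded values $o$ and $o'$. For any $\T\subset\X$, one attempt can produce $o$ when $X_j\in\T$ and $o'$ otherwise. As in (\ref{eq:hide}), this gives $\SD(\mu_{X_j|M=m},\mu_{X_j|M=m'})\leq2\e$ for all $m,m'\notin\{o,o'\}$. In either case,
\begin{equation}
\SD(\mu_{X_jM},\mu_{X_j}\times\mu_M)\leq2\e+2^{2-\tau}.
\label{eq:single}
\end{equation}

Below we use Lemma~\ref{lem:density}(c) twice, with (\ref{eq:single}) for $j=1,2$, and Lemma~\ref{lem:read} at most once. We use Lemma~\ref{lem:density}(a),(b) a number of times that is bounded by an absolute constant. The exceptional events have total probability at most $6\e+O(2^{-\tau})<1$. We fix an outcome outside all of them, and write $x\lesssim y$ when $x-y$ is at most an absolute constant. In particular,
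\begin{align}
k&\lesssim\ii(M|X_i)&&\text{for } i=1,2,
\label{eq:private}\\
\ii(X|X_S)&\lesssim(s-|S|)n&&\text{for } S\subset\{1,2\}.
\label{eq:trivial}
\end{align}
Given $X_1$, the message takes at most $2^{(s-2)n}L_2$ values. So (\ref{eq:private}) gives
\begin{equation}
k'\lesssim q_2.
\label{eq:line}
\end{equation}
Since $q_2\leq n$, this proves the theorem for $t=1$.

Let $t\geq2$. We apply Lemma~\ref{lem:read} with $J=\{1,2\}$, $t_1=\lceil t/2\rceil$, and $t_2=\lfloor t/2\rfloor$. If the resulting set is $S=\{1,2\}$, then (\ref{eq:trivial}) gives $k'\lesssim0$ and we are done. Otherwise, since $q_1\geq q_2$, one of the following holds:
\begin{align}
k+tq_2&\lesssim\ii(X),
\label{eq:caseA}\\
k+t_jq_j&\lesssim\ii(X|X_i)\qquad\text{for some } i,j \text{ with } \{i,j\}=\{1,2\}.
\label{eq:caseB}
\end{align}

\emph{Two states.} Here $k'=k$. By (\ref{eq:trivial}) and (\ref{eq:line}), inequality (\ref{eq:caseA}) gives $(t+1)k\leq2n+O(t)$, and (\ref{eq:caseB}) gives $(\lfloor t/2\rfloor+1)k\leq n+O(t)$. Each of these implies $k\lesssim2n/(t+1)$.

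\emph{Three or more states.} We need a bound that improves on (\ref{eq:trivial}) when the lines carry few messages. We claim that, for $\{i,j\}=\{1,2\}$,
\begin{equation}
\ii(X|X_i)\lesssim(s-2)n-k'+q_j+q_3.
\label{eq:key}
\end{equation}
Let $Y$ be the tuple of all states except $X_j$ and $X_3$. It includes $X_i$, and $\ii(Y|X_i)\lesssim(s-3)n$. From (\ref{eq:private}),
\begin{equation}
k\lesssim\ii(MY|X_i)=\ii(Y|X_i)+\ii(M|Y).
\label{eq:MY}
\end{equation}
Given all states but one, $M$ is a value of $\psi$ on a fixed line. The chain rule and Lemma~\ref{lem:density}(a) therefore give
\begin{align*}
\ii(M|Y)+\ii(X_j|MY)&=\ii(X_j|Y)+\ii(M|X_jY)\lesssim n+q_3,\\
\ii(M|Y)+\ii(X_3|MY)&=\ii(X_3|Y)+\ii(M|X_3Y)\lesssim n+q_j.
\end{align*}
Since $M$ is a function of $X$, we have
\begin{align*}
\ii(X_jX_3|Y)
&=\ii(M|Y)+\ii(X_j|MY)+\ii(X_3|X_jMY)\\
&\lesssim\ii(M|Y)+\ii(X_j|MY)+\ii(X_3|MY)\\
&\lesssim2n+q_j+q_3-\ii(M|Y),
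\end{align*}
where the first inequality is Lemma~\ref{lem:density}(b) and the second uses the two preceding bounds. Adding $\ii(Y|X_i)$ and using (\ref{eq:MY}), we obtain
\[
\ii(X|X_i)\lesssim2\,\ii(Y|X_i)+2n-k+q_j+q_3\lesssim2(s-2)n-k+q_j+q_3,
\]
which is (\ref{eq:key}).

Suppose that (\ref{eq:caseA}) holds. We have $\ii(X)\lesssim n+\ii(X|X_1)$ and $q_3\leq q_2$. Thus (\ref{eq:key}) with $i=1$ gives
\[
2k'+(t-2)q_2\lesssim n.
\]
By (\ref{eq:line}) we get $tk'\leq n+O(t)$, that is, $k'\lesssim n/t$.

Suppose that (\ref{eq:caseB}) holds. Then (\ref{eq:key}) and $q_3\leq q_j$ give
\[
2k'+t_jq_j\lesssim2q_j.
\]
If $t_j\geq2$, then $k'\lesssim0$. If $t_j=1$, then $t\leq3$ and $2k'\lesssim q_j$. In this case (\ref{eq:caseB}) and (\ref{eq:trivial}) also give $k'+q_j\lesssim n$, so that $k'\lesssim n/3\leq n/t$.

In every case $k\lesssim(s-2)n+n/t$.\qed

\subsection{Proof of Theorem~\ref{thm:sharing}(i)}

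Consider the code held by any $s$ parties, and let $\tau=5$. For each $j$, privacy and Lemma~\ref{lem:density}(a),(c) show that
\[
k-\tau\leq\ii(M|X_{[s]\setminus\{j\}})\leq\log L_j+\tau
\]
holds with positive probability. Hence $q_j\geq k-12$ for every $j$, and in particular $n\geq k-12$. We may assume that $k>12$.

Apply Lemma~\ref{lem:read} with $J=[s]$, where $d$ of the $t_j$ equal $\alpha$ and the others equal $\alpha+1$. By Lemma~\ref{lem:density}(a), except with probability $2^{-\tau}$ we have $\ii(X|X_S)\leq(s-|S|)n+s+\tau$ for all $S$ simultaneously. Since $2\e+3\cdot2^{-\tau}<1$, there is a set $S$ such that, with $v\equiv s-|S|$,
\begin{equation}
\Bigl(1+\sum_{j\notin S}t_j\Bigr)(k-12)\leq vn+2s+15.
\label{eq:share}
\end{equation}
If $v=0$, then $k\leq2s+27$, and the claim is trivial for a suitable $c_1$. If $v\geq1$, then
\[
1+\sum_{j\notin S}t_j\geq1+v\alpha+(v-d)^+\geq v\,(\alpha+1/d),
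\]
because $d\,(1+(v-d)^+)\geq v$. Dividing (\ref{eq:share}) by $v$, we obtain $n\geq(\alpha+1/d)(k-12)-2s-15$. Together with $n\geq k-12$ and $\beta\geq1$, this gives $n\geq\beta(k-2s-27)$.\qed

\appendix

\subsection{Proof of Lemma~\ref{lem:color}}

Choose the values $H(z)$ uniformly and independently, and put $\nu\equiv2^{-k}|\V|$. For $\T\subset\V$, the number $|\T\cap H^{-1}(m)|$ is binomial with mean $2^{-k}|\T|\leq\nu$. By the Bernstein inequality, it differs from its mean by more than $p\nu$ with probability at most $2\exp(-p^2\nu/3)$.

At most $2^\Gamma|\W|$ sets $\T$ are inverse images of a set of values under some $W\in\W$, and $\V$ is one of them. By the assumption on $\nu$, the union bound over these sets and the $2^k$ messages is less than one. Choose $H$ for which no such deviation occurs. Then $|H^{-1}(m)|\geq(1-p)\nu\geq\nu/2$, and each of these sets satisfies
\[
\left|\,|\T\cap H^{-1}(m)|-\frac{|\T|}{|\V|}\,|H^{-1}(m)|\,\right|\leq2p\nu.
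\]
Dividing by $|H^{-1}(m)|$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:density}}

For (a), given $B$, the values with conditional probability below $2^{-\tau}/L$ have total probability at most $2^{-\tau}$. For (b), sum the inequality $\mu_{ABC}<2^{-\tau}\mu_{BC}\,\mu_{A|C}$ over the exceptional event. For (c), the exceptional event is $\{\mu_{AB}>2^\tau\mu_A\mu_B\}$. It has probability at most $2^{-\tau}$ under $\mu_A\times\mu_B$, and hence at most $\delta+2^{-\tau}$ under $\mu_{AB}$.\qed

\end{document}
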